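\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sE}{\mathscr{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Prime powers plus almost primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $k\ge2$, we prove that every sufficiently large integer $N$ is the sum of the $k$-th power of a prime and a positive integer with at most $k+\tau(k)(\log k+7)$ prime factors. This is $(1+o(1))k$, a bound which Johnston and Thomas obtained under the Elliott--Halberstam conjecture. Sharper bounds are given when $x^k-N$ is irreducible. In particular, every large non-square $N\equiv0,2\pmod6$ is the square of a prime plus a number with at most $4$ prime factors.
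\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge2$. One expects that every large integer $N$ can be written as $p_1^k+p_2$ with $p_1,p_2$ prime, as long as $x^k-N$ is irreducible and there is no congruence obstruction. Hua \cite{Hu} proved this for almost all such $N$. For an individual $N$ the question is open. It is then natural to replace $p_2$ by a $P_r$, that is, a positive integer with at most $r$ prime factors counted with multiplicity, as Chen \cite{Ch} did for $k=1$.

Let $M(k)$ be the least $r$ such that every sufficiently large integer has the form $p^k+P_r$. Johnston and Thomas \cite{JT} proved that $M(k)\le6k$, and that $M(k)\le(2+\varepsilon)k$ for large $k$. The factor $2$ comes from the level $\frac12$ in the Bombieri--Vinogradov theorem, and they reached $(1+\varepsilon)k$ by assuming the Elliott--Halberstam conjecture. Our first purpose is to remove this assumption.

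Some prime factors of $N-p^k$ cannot be avoided. Put
\[
K=2\quad(k\text{ odd}),\qquad
K=2\prod_{(\ell-1)\mid k}\ell^{\,v_\ell(k)+1}\quad(k\text{ even}),
\qquad \Delta=(N-1,K),
\]
where $\ell$ runs over primes. Then $\Delta$ divides $N-p^k$ for every prime $p>k+1$.

\begin{theorem}\label{thm:all}
Let $k\ge2$. Every sufficiently large integer $N$ can be written as $p^k+\Delta m$, where $p$ is prime, $m\ge1$ and
\[
\Omega(m)\le k+\tau(k)\{\log(k+3\tau(k))+3\}.
\]
In particular,
\[
M(k)\le k+\tau(k)(\log k+7)=k+O_\varepsilon(k^\varepsilon).
\]
\end{theorem}

The main term agrees with Richert's bound $k+1$ for a fixed irreducible polynomial of degree $k$ at \emph{integer} arguments \cite{Ri}. The constants have not been tuned for the smallest exponents, and for $k=2,4$ the bound $6k$ is still the better one.

To pass the level $\frac12$, we use an idea of Irving \cite{Ir}: large prime divisors enter a weighted sieve with a negative sign, so that one may sift the prime variable when counting them. He treated a fixed polynomial, for which the sieve dimension is known. Here the polynomial varies with $N$ and may be reducible. We therefore use Selberg weights, in a form that needs only an upper bound for the dimension, together with a Brun--Titchmarsh inequality carrying these weights (Lemma \ref{lm:BT}). The proof of Theorem \ref{thm:all} rests on classical results alone.

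In the setting of the conjecture above, one can say considerably more.

\begin{theorem}\label{thm:irr}
Let $k\ge2$. Every sufficiently large $N$ for which $x^k-N$ is irreducible over $\bQ$ can be written as $p^k+\Delta m$, where $p$ is prime, $m\ge1$ and
\[
\Omega(m)<k+\log k+2.3.
\]
The right-hand side may also be replaced by $k+\log\log k+O(1)$, with an absolute implied constant.
\end{theorem}

For $k=2$ we have $K=24$, and the following case is worth stating on its own.

\begin{theorem}\label{thm:square}
Every sufficiently large non-square $N\equiv0,2\pmod 6$ has a representation
\[
N=p^2+P_4.
\]
\end{theorem}

These two theorems use the zero-free half-planes established in the recent preprints \cite{O1,O2}, which are quoted in Lemma \ref{lm:zero}. Their only role is to make the sieve linear uniformly in $N$.

It is instructive to compare with the values at primes of a fixed irreducible polynomial. In degree $2$, Wu and Xi \cite{WX} obtained $P_4$ by sifting the argument and the value to different heights, as we also do in Lemma \ref{lm:large}. Kao \cite{Ka} refined Irving's results in general degree. For $k=2,\dots,10$ his numbers of prime factors are $4,6,7,9,10,11,12,13,15$, while Theorem \ref{thm:irr} gives $4,6,7,8,10,11,12,13,14$ in the additive problem.

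Section \ref{sec:AP} collects what we need on primes in arithmetic progressions. Theorem \ref{thm:all} is proved in Section \ref{sec:all}, and Theorems \ref{thm:irr} and \ref{thm:square} in Section \ref{sec:irr}. A uniform version of the linear sieve is verified in the appendix.

\smallskip
\noindent{\bf Notation.} The letters $p,q,\ell$ denote primes, $v_\ell$ is the $\ell$-adic valuation and $\gamma$ is Euler's constant. The functions $\mu,\varphi,\tau$ have their usual meanings, and $\Omega$ counts prime factors with multiplicity. We put
\[
X=N^{1/k},\qquad z_0=\exp\big((\log X)^{1/2}\big),\qquad t_q=\frac{\log q}{\log X},\qquad \kappa=\tau(k).
\]
Unless stated otherwise, implied constants may depend on $k$ and on other fixed parameters. They never depend on $N$, and $o(1)$ refers to $N\to\infty$.

\section{Distribution in arithmetic progressions}\label{sec:AP}

\subsection{The sequence}
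Fix an integer $w\ge2k+1$ and put $W=K\prod_{\ell\le w}\ell$. By the structure of the unit groups, $\ell^{v_\ell(K)}$ is the largest power of $\ell$ modulo which all units have $k$-th power $1$. Modulo $\ell^{v_\ell(K)+1}$, the units therefore have at least two distinct $k$-th powers. Hence there is a reduced class $b$ modulo $W$ such that $\ell^{v_\ell(K)+1}\nmid N-b^k$ for every $\ell\le w$. Define
\[
\sP=\{X/4<p\le X/2:\ p\equiv b \ (\mathrm{mod}\ W)\},\qquad m_p=\frac{N-p^k}{\Delta}.
\]
Since $N-p^k\equiv N-1\pmod K$ for $p\in\sP$, the number $m_p$ is an integer coprime to $W$. Also $1\le m_p\le X^k$. We write
\[
\sP_d=\{p\in\sP: d\mid m_p\},\qquad Y=\frac1{\varphi(W)}\int_{X/4}^{X/2}\frac{\ud u}{\log u}.
\]

Let $\rho(d)$ be the number of roots of $x^k-N$ modulo $d$ if $(d,NW)=1$, and let $\rho(d)=0$ otherwise. If $d$ has no prime factor above $X/4$, then $\sP_d$ consists of the primes of $(X/4,X/2]$ in $\rho(d)$ reduced classes modulo $dW$. The function $\rho$ is multiplicative, and $\rho(\ell^j)=\rho(\ell)\le(k,\ell-1)$ for $j\ge1$ by Hensel's lemma. Put
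\[
g(d)=\frac{\rho(d)}{\varphi(d)},\qquad h(r)=\mu(r)^2\prod_{\ell\mid r}\frac{g(\ell)}{1-g(\ell)},
\]
and note that $g(\ell)\le\frac12$. Writing $(k,\ell-1)=\sum_{d\mid(k,\ell-1)}\varphi(d)$ and applying Mertens' theorem in progressions, we get
\begin{equation}\label{eq:kappa}
\sum_{\ell\le v}\frac{(k,\ell-1)}{\ell-1}\log\ell=\kappa\log v+O(1)\qquad(v\ge1).
\end{equation}

Prime factors will be counted with Richert's logarithmic weights \cite{Ri}. Fix $0<\beta<1$. If $q^2\nmid m_p$ for all $q<X^\beta$, then
\begin{equation}\label{eq:Omega}
\Omega(m_p)\le\frac k\beta+L(p),\qquad
L(p):=\sum_{q\mid m_p,\ q<X^\beta}\Big(1-\frac{t_q}\beta\Big).
\end{equation}
Indeed, the sum of $1-t_q/\beta$ over all prime factors of $m_p$, with multiplicity, is at least $\Omega(m_p)-k/\beta$, and its terms with $q\ge X^\beta$ are not positive. Large square factors are rare, since
\begin{equation}\label{eq:squares}
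\sum_{U\le q<X^\beta}|\sP_{q^2}|\le k\sum_{U\le q<X^\beta}\Big(\frac X{q^2}+1\Big)\ll\frac XU+X^\beta .
\end{equation}

\subsection{Small moduli}
Put $\sE(d)=|\sP_d|-g(d)Y$. We have $\rho(d)\le\tau(d)^k$. Thus the Bombieri--Vinogradov theorem \cite[Theorem 17.1]{IK}, with divisor weights inserted by Cauchy's inequality, gives the following.

\begin{lemma}\label{lm:BV}
For any fixed $A,B>0$,
\[
\sum_{d\le X^{1/2}/z_0}\tau(d)^B|\sE(d)|\ll X(\log X)^{-A}.
\]
\end{lemma}

\subsection{A weighted Brun--Titchmarsh inequality}
Let $\one_\ell(n)=1$ if $\ell\nmid NW$ and $\ell\mid N-n^k$, and let $\one_\ell(n)=0$ otherwise. For squarefree $r$, define
\[
\xi_r(n)=\prod_{\ell\mid r}\frac{g(\ell)-\one_\ell(n)}{1-g(\ell)}.
\]
On the units modulo $\ell$, the function $\xi_\ell$ has mean $0$ and mean square $h(\ell)$. It vanishes identically if $\rho(\ell)=0$.

The next lemma is used in both Sections \ref{sec:all} and \ref{sec:irr}. It is a relative, in dual form, of the large sieve inequality of Bombieri and Davenport \cite{BD}.

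\begin{lemma}\label{lm:BT}
Fix $\beta<1$. Let $w<q\le X^\beta$ and $Q=(X/q)^{1/2}/\log X$. Let $y_r$ be real numbers supported on squarefree $r<Q$ with $q\nmid r$. Then, uniformly in $q$ and $(y_r)$,
\[
\sum_{p\in\sP_q}\Big(\sum_ry_r\xi_r(p)\Big)^2
\le\{1+o(1)\}\,g(q)Y\log X\sum_{r<Q}\frac{h(r)y_r^2}{\log(Q/r)}.
\]
\end{lemma}

\begin{proof}
We may assume that $y_r=0$ unless $(r,W)=1$. Let $\xi^*_r(n)$ be $\xi_r(n)$ if $(n,r)=1$, and $0$ otherwise. Let $\psi_\ell(n)$ be $1/(\ell-1)$ if $\ell\nmid n$, and $-1$ otherwise. For squarefree $e$ put $\psi_e=\prod_{\ell\mid e}\psi_\ell$.

On the full set of residues modulo $\ell$, the functions $1,\psi_\ell,\xi_\ell^*$ are pairwise orthogonal, with mean squares $1$, $1/(\ell-1)$ and $h(\ell)(\ell-1)/\ell$. By the Chinese remainder theorem, the products $\xi_r^*\psi_e$ with $(r,e)=1$ are pairwise orthogonal, with mean squares $h(r)\varphi(r)/(r\varphi(e))$. Define
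\[
\Theta(n)=\sum_{r<Q}\frac{y_r\xi_r^*(n)}{G_r}
\sum_{\substack{e\le Q/r\\(e,rqW)=1}}\mu(e)^2\psi_e(n),
\qquad
G_r=\sum_{\substack{e\le Q/r\\(e,rqW)=1}}\frac{\mu(e)^2}{\varphi(e)}.
\]
Each $p\in\sP$ exceeds $Q$, so that $\Theta(p)=\sum_ry_r\xi_r(p)$. The classical inequality (see \cite{LR})
\[
G_r\ge\frac{\varphi(rqW)}{rqW}\log\frac Qr
\]
shows that the mean square of $\Theta$ over a period satisfies
\[
\|\Theta\|^2=\sum_{r<Q}\frac{y_r^2h(r)\varphi(r)}{rG_r}
\le\frac{qW}{\varphi(qW)}\sum_{r<Q}\frac{h(r)y_r^2}{\log(Q/r)}.
\]

The set $\sP_q$ lies in $\rho(q)$ progressions $n=\nu+qWj$. Each term of $\Theta$ has a period $re\le Q$ coprime to $qW$. Hence $j\mapsto\Theta(\nu+qWj)$ is a trigonometric polynomial of mean square $\|\Theta\|^2$, whose frequencies are fractions with denominators at most $Q$. The dual form of the large sieve \cite[Theorem 7.7]{IK} yields
\[
\sum_{p\in\sP_q}\Theta(p)^2\le\rho(q)\Big(\frac X{4qW}+1+Q^2\Big)\|\Theta\|^2 .
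\]
As $1+Q^2=o(X/q)$ and $X/(4\varphi(W))=\{1+o(1)\}Y\log X$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

\subsection{Choice of weights}
We average $L(p)$ against a square, following Selberg's approach to almost primes as developed by Heath-Brown \cite{HB}. Fix parameters with
\begin{equation}\label{eq:param}
0<\sigma<\delta<\tfrac12-2\sigma,\qquad\delta<\beta<1-2\sigma,\qquad\alpha=\frac{4\sigma}{5\kappa}.
\end{equation}
Let $R=X^\sigma$. In this section $r$ runs over squarefree integers. Put
\[
y_r=\max\Big(1-\frac{\log r}{\log R},0\Big),\qquad
\varpi(p)=\Big(\sum_ry_r\xi_r(p)\Big)^2,\qquad
H_j=\sum_{r<R}h(r)y_r^j .
\]
Clearly $1\le H_2\le H_0\ll(\log X)^{2k}$. We have no asymptotic formula for these sums, but a comparison between them is enough.

\begin{lemma}\label{lm:H}
For large $N$ we have $H_0\le(\sigma/\alpha)^2H_2$.
\end{lemma}

\begin{proof}
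Let $j\in\{0,1\}$. From $\log r=\sum_{\ell\mid r}\log\ell$ we obtain
\[
(H_j-H_{j+1})\log R=\sum_{r<R}h(r)y_r^j\log r
\le\sum_{r<R}h(r)\sum_{\ell<R/r}h(\ell)(\log\ell)\Big(y_r-\frac{\log\ell}{\log R}\Big)^j .
\]
Since $h(\ell)=g(\ell)+O(\ell^{-2})$, \eqref{eq:kappa} gives $\sum_{\ell\le v}h(\ell)\log\ell\le\kappa\log v+O(1)$. The last factor above is non-increasing in $\ell$ and lies in $[0,1]$. By partial summation, the inner sum is at most $\kappa(j+1)^{-1}y_r^{j+1}\log R+O(1)$. Thus
\[
H_j\le\Big(1+\frac\kappa{j+1}\Big)H_{j+1}+o(H_0),
\]
and so $H_0\le\{(1+\kappa)(1+\kappa/2)+o(1)\}H_2$. As $\kappa\ge2$, we have
\[
(1+\kappa)(1+\kappa/2)\le\tfrac32\kappa^2<\tfrac{25}{16}\kappa^2=(\sigma/\alpha)^2.\qedhere
\]
\end{proof}

\subsection{Weighted sums}
Let $\sP'$ be the set of $p\in\sP$ such that $q^2\mid m_p$ for some $q<X^\beta$.

\begin{lemma}\label{lm:sums}
We have
\begin{align}
\sum_{p\in\sP}\varpi(p)&=\{1+o(1)\}YH_2,\label{eq:S0}\\
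\sum_{p\in\sP'}\varpi(p)&\le\{k/w+o(1)\}YH_2,\label{eq:S2}\\
\sum_{p\in\sP}\varpi(p)L(p)&\le\{\kappa I+o(1)\}YH_2,\label{eq:S1}
\end{align}
where
\[
I=\frac12+\log\frac\delta\alpha-\frac{\delta-\alpha}\beta+\frac2\beta\log\frac\beta\delta .
\]
\end{lemma}

\begin{proof}
Expanding each factor $\xi_\ell=h(\ell)-\one_\ell/(1-g(\ell))$, we may write
\[
\sum_ry_r\xi_r(p)=\sum_{d\mid m_p}\lambda_d\qquad(p\in\sP),
\]
where $\lambda_d$ is supported on squarefree $d<R$ and $|\lambda_d|\le\tau(d)H_0$. In particular $\varpi(p)\ll X^\varepsilon$. Suppose that $n\le X^\delta$ is $1$, a prime, or the square of a prime. Then
\[
\sum_{p\in\sP_n}\varpi(p)=YT_n+E_n,\qquad
T_n=\sum_{d_1,d_2}\lambda_{d_1}\lambda_{d_2}\,g([d_1,d_2,n]).
\]
Since $2\sigma+\delta<\frac12$, Lemma \ref{lm:BV} gives
\[
\sum_n|E_n|\le H_0^2\sum_{d\le X^{2\sigma+\delta}}\tau(d)^5|\sE(d)|=o(Y).
\]

To evaluate $T_n$, regard the $\one_\ell$ as independent random variables in $\{0,1\}$ with means $g(\ell)$. Then $T_1$ and $T_q$ are the expectations of $(\sum y_r\xi_r)^2$ and $\one_q(\sum y_r\xi_r)^2$. The $\xi_r$ are orthogonal with second moments $h(r)$, and $\xi_q=-1$ when $\one_q=1$. Using also $g(q^2)=g(q)/q$, we find
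\[
T_1=H_2,\qquad T_q=g(q)\sum_{q\nmid r}h(r)(y_r-y_{rq})^2,\qquad T_{q^2}=T_q/q.
\]
This proves \eqref{eq:S0}. As $0\le y_r-y_{rq}\le\min(y_r,t_q/\sigma)$, Lemma \ref{lm:H} implies that
\begin{equation}\label{eq:Tq}
T_q\le g(q)H_2\min(1,t_q^2/\alpha^2).
\end{equation}

In \eqref{eq:S2}, the primes $q\le X^{\delta/2}$ contribute at most $YH_2\sum_{q>w}g(q)/q+o(Y)$, and the last sum is at most $k/w$. The larger primes contribute $o(Y)$, by \eqref{eq:squares} and the bound $\varpi(p)\ll X^\varepsilon$.

For \eqref{eq:S1}, we use \eqref{eq:Tq} when $q\le X^\delta$. When $X^\delta<q<X^\beta$, the conditions \eqref{eq:param} ensure that $R<\min(q,Q)$ in Lemma \ref{lm:BT}. Since $\log(Q/r)\ge\log(Q/R)$ for $r<R$, that lemma gives
\[
\sum_{p\in\sP_q}\varpi(p)\le\frac{2+o(1)}{1-2\sigma-t_q}\,g(q)YH_2 .
\]
Moreover $(1-t_q/\beta)/(1-2\sigma-t_q)\le1/\beta$. The left-hand side of \eqref{eq:S1} is therefore at most
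\[
\{1+o(1)\}YH_2\sum_{q<X^\beta}g(q)t_q\phi(t_q)+o(Y),
\qquad
\phi(t)=\begin{cases}t/\alpha^2&(0\le t\le\alpha),\\ 1/t-1/\beta&(\alpha<t\le\delta),\\ 2/(\beta t)&(\delta<t\le\beta).\end{cases}
\]
Here $\phi$ is non-negative and of bounded variation. We replace $g(q)$ by its majorant $(k,q-1)/(q-1)$ and apply \eqref{eq:kappa}. The sum over $q$ is then at most $\kappa\int_0^\beta\phi(t)\ud t+o(1)=\kappa I+o(1)$.
\end{proof}

\subsection{Completing the proof}
By Lemma \ref{lm:sums} and \eqref{eq:Omega}, some $p\in\sP\setminus\sP'$ satisfies
\begin{equation}\label{eq:final}
\Omega(m_p)\le\frac k\beta+\frac{\kappa I}{1-k/w}+o(1).
\end{equation}
Put $x=k/\kappa\ge1$ and $\sigma=1/(2x+10)$. We first evaluate $k/\beta+\kappa I$ at the boundary point $\delta=(x+3)\sigma$, $\beta=(2x+8)\sigma$ of \eqref{eq:param}. There we have
\[
\frac k\beta=k+\frac{\kappa x}{x+4},\qquad
\frac\delta\alpha=\frac54(k+3\kappa),\qquad
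\frac{\delta-\alpha}\beta\ge\frac{x+2}{2(x+4)},
\]
and
\[
\frac2\beta\log\frac\beta\delta
\le\frac{2(x+5)}{x+4}\Big(\log2+\frac1{x+3}\Big)
\le\frac{12}5\log2+\frac3{x+4}.
\]
Since $\frac x{x+4}-\frac{x+2}{2(x+4)}+\frac3{x+4}=\frac12$, it follows that
\[
\frac k\beta+\kappa I\le k+\kappa\Big\{\log(k+3\kappa)+1+\log\frac54+\frac{12}5\log2\Big\}
<k+\kappa\{\log(k+3\kappa)+2.9\}.
\]
The strict inequality persists when $\delta$ and $\beta$ are decreased slightly, so that \eqref{eq:param} holds. Taking $w$ large in terms of $k$ in \eqref{eq:final}, we obtain the first assertion of Theorem \ref{thm:all}. The second follows from
\[
\Omega(\Delta)\le\Omega(K)\le\tau(k)+\Omega(k)+1\le2\kappa,\qquad k+3\kappa\le4k,\qquad 5+\log4<7.
\]

\section{Proofs of Theorems \ref{thm:irr} and \ref{thm:square}}\label{sec:irr}

\subsection{The sieve dimension}
From now on $x^k-N$ is irreducible and $w=2k+1$. Write
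\[
P(z)=\prod_{\ell<z}\ell,\qquad V(z)=\prod_{\ell<z}(1-g(\ell)),\qquad
S(\sP_d,z)=|\{p\in\sP_d:(m_p,P(z))=1\}|.
\]
Note that $V(z)\gg(\log z)^{-k}$. The following is \cite[Theorem 1.2]{O2}.

\begin{lemma}\label{lm:zero}
Let $E_0$ be a cyclotomic field containing the twelfth roots of unity. No $L$-function of a finite-order Hecke character of $E_0$ has a zero with $\operatorname{Re}s>1-10^{-6}$.
\end{lemma}

When $k=2$, one may use instead \cite[Theorem 1.1]{O1}, by which no Dirichlet $L$-function has a zero with $\operatorname{Re}s>\frac78$.

\begin{lemma}\label{lm:dim}
For $z_0\le u<v$ we have, uniformly in $N$,
\[
\sum_{u\le\ell<v}g(\ell)\log\ell=\log\frac vu+O(1),\qquad
\frac{V(u)}{V(v)}=\frac{\log v}{\log u}\Big\{1+O\Big(\frac1{\log u}\Big)\Big\}.
\]
Moreover $\sum_{\ell<z_0}g(\ell)\log\ell\ll(\log X)^{1/2}$.
\end{lemma}

\begin{proof}
Let $E=\bQ(N^{1/k})$, let $E_0$ be the field of $12k$-th roots of unity, and put $E_1=EE_0$ and $c=10^{-6}$. The extension $E_1/E_0$ is abelian, so $\zeta_{E_1}$ is a product of $L$-functions covered by Lemma \ref{lm:zero}. The extension $E_1/E$ is Galois, so $\zeta_{E_1}/\zeta_E$ is entire by the Aramata--Brauer theorem \cite{Br}. In view of the functional equation, all non-trivial zeros of $\zeta_E$ lie in $c\le\operatorname{Re}s\le1-c$.

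The field $E$ has degree $k$ and absolute discriminant at most $k^kN^{k-1}$. The truncated explicit formula and the standard count of zeros (see \cite{LO}) give
\[
\sum_{\mathrm N\mathfrak p\le v}\log\mathrm N\mathfrak p=v+O\big(v^{1-c}(\log vN)^2\big).
\]
For $\ell\nmid NW$, exactly $\rho(\ell)$ prime ideals of $E$ have norm $\ell$, by Dedekind's theorem. The remaining prime ideals contribute $O(v^{1/2}+\log N)$. For $v\ge z_0$ we have $\log N\le k(\log v)^2$, and hence
\[
\sum_{\ell\le v}\rho(\ell)\log\ell=v+O(v^{1-c/2}).
\]
Partial summation yields the first two claims. The last one follows from $\rho(\ell)\le k$.
\end{proof}

\subsection{Bounds for the sifting functions}
Fix $0<\alpha\le\frac1{16}$ and $\frac12<\beta<1$, and put $z=X^\alpha$. Let $F$ and $f$ be the upper and lower functions of the linear sieve \cite[Chapter 12]{FI}. They are continuous, $F$ is decreasing, $f$ is non-decreasing, and both are $1+O(\ue^{-s})$ for $s\ge1$. One has $F(s)=2\ue^\gamma/s$ for $0<s\le3$. We shall use the standard values
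\begin{equation}\label{eq:values}
\begin{gathered}
F(3)<1.188,\qquad f(6)>0.9998,\\
F(4)=\frac{\ue^\gamma}2\Big(1+\int_2^3\frac{\log(u-1)}u\ud u\Big)<1.022.
\end{gathered}
\end{equation}
The integral is $0.1472\ldots$, and $f(6)=0.99989\ldots$ is recorded in \cite{Ka}.

\begin{lemma}\label{lm:linear}
We have $S(\sP,z)\ge\{f(1/(2\alpha))+o(1)\}YV(z)$. For fixed $\delta<\frac12$ and $z\le q\le X^\delta$, we have
\[
S(\sP_q,z)\le\{C_1(t_q)+o(1)\}g(q)YV(z)+R_q,\qquad C_1(t):=F\Big(\frac{1-2t}{2\alpha}\Big),
\]
where $R_q\ge0$ and $\sum_qR_q=o(YV(z))$.
\end{lemma}

This is the linear sieve combined with Lemma \ref{lm:BV}, except that the primes below $z_0$ need separate treatment. The details are in the appendix. For larger $q$ we return to Lemma \ref{lm:BT}.

\begin{lemma}\label{lm:large}
Uniformly for $z\le q\le X^\beta$, we have
\[
S(\sP_q,z)\le\{C_2(t_q)+o(1)\}g(q)YV(z),
\qquad
C_2(t):=\begin{cases}\dfrac2{1-2\alpha-t}&(t\le1-4\alpha),\\[3mm]\dfrac{16\alpha}{(1-t)^2}&(t>1-4\alpha).\end{cases}
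\]
\end{lemma}

\begin{proof}
Let $\sigma=\min(\alpha,(1-t_q)/4)$ and $u=X^\sigma\le z$, and let $Q$ be as in Lemma \ref{lm:BT}. Take $y_r=G^{-1}\log(Q/r)$ if $r\mid P(u)$ and $r<Q$, and $y_r=0$ otherwise, where
\[
G=\sum_{r\mid P(u),\ r<Q}h(r)\log\frac Qr.
\]
If $(m_p,P(z))=1$, then $\xi_r(p)=h(r)$ for all $r\mid P(u)$, so that $\sum_ry_r\xi_r(p)=1$. Lemma \ref{lm:BT} thus gives
\[
S(\sP_q,z)\le\{1+o(1)\}g(q)Y\,\frac{\log X}G .
\]
Dropping the condition $r<Q$ adds only non-positive terms to $G$, and the complete sum can be evaluated exactly. Hence
\[
G\ge\sum_{r\mid P(u)}h(r)\log\frac Qr=\frac1{V(u)}\Big(\log Q-\sum_{\ell<u}g(\ell)\log\ell\Big).
\]
By Lemma \ref{lm:dim}, the right-hand side equals
\[
\Big\{\frac\sigma\alpha\Big(\frac{1-t_q}2-\sigma\Big)+o(1)\Big\}\frac{\log X}{V(z)}
=\Big\{\frac1{C_2(t_q)}+o(1)\Big\}\frac{\log X}{V(z)}.\qedhere
\]
\end{proof}

\subsection{Richert's weighted sum}
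Let $C(t)=\min(C_1(t),C_2(t))$ for $t<\frac12$, and $C(t)=C_2(t)$ for $t\ge\frac12$. Put
\[
J=\int_\alpha^\beta C(t)\Big(\frac1t-\frac1\beta\Big)\ud t .
\]

\begin{lemma}\label{lm:criterion}
Fix $\eta>J/f(1/(2\alpha))$. For large $N$, there are $\gg YV(z)$ primes $p\in\sP$ with $\Omega(m_p)<k/\beta+\eta$.
\end{lemma}

\begin{proof}
Consider
\[
\Psi=\sum_{\substack{p\in\sP\\(m_p,P(z))=1}}(\eta-L(p))
=\eta S(\sP,z)-\sum_{z\le q<X^\beta}\Big(1-\frac{t_q}\beta\Big)S(\sP_q,z).
\]
For each $q$ we apply the better of Lemmas \ref{lm:linear} and \ref{lm:large}. Since $C_1(t)\to\infty$ as $t\to\frac12$, the former is needed only for $t_q\le\delta$ with some fixed $\delta<\frac12$. Summing over $q$ by Lemma \ref{lm:dim}, we get
\[
\Psi\ge\{\eta f(1/(2\alpha))-J+o(1)\}YV(z)\gg YV(z).
\]
Each summand is at most $\eta$, so $L(p)<\eta$ for $\gg YV(z)$ primes $p$ with $(m_p,P(z))=1$. By \eqref{eq:squares} with $U=z$, only $o(YV(z))$ of them have $q^2\mid m_p$ for some $q<X^\beta$. Now apply \eqref{eq:Omega} to the others.
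\end{proof}

\subsection{Choice of parameters}
We always take $\beta=k/(k+1)$, so that $k/\beta=k+1$. For the first assertion of Theorem \ref{thm:irr}, it suffices by Lemma \ref{lm:criterion} and \eqref{eq:values} to show that
\begin{equation}\label{eq:goal}
J/0.9998<\log k+1.3 .
\end{equation}

Suppose first that $\log k\le30$, and choose $\alpha=\frac1{16}$. Then $C_1(t)=F(8-16t)$. The table below defines a majorant $C^*$ of $C$ on $[\frac1{16},\frac34]$ and records its integrals.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|r|r}
t&C^*(t)&\int C^*(t)\ud t/t&\int C^*(t)\ud t\\ \hline
{[\frac1{16},\frac14]}&1.022&1.022\log4<1.4168&1.022\cdot\frac3{16}>0.1916\\
{[\frac14,\frac5{16}]}&1.188&1.188\log\frac54<0.2651&1.188\cdot\frac1{16}>0.0742\\
{[\frac5{16},\frac{29}{64}]}&\ue^\gamma/(4-8t)&\frac{\ue^\gamma}4\log\frac{29}5<0.7828&\frac{\ue^\gamma}8\log4>0.3086\\
{[\frac{29}{64},\frac23]}&16/(7-8t)&\frac{16}7\log\frac{432}{145}<2.4953&2\log\frac{81}{40}>1.4111\\
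{[\frac23,\frac34]}&16/(7-8t)&\frac{16}7\log\frac{15}8<1.4369&2\log\frac53>1.0216
\end{array}
\]
If $k=2$, then $\beta=\frac23$ and the first four rows give
\[
J<4.9600-\tfrac32\cdot1.9855<1.982 .
\]
This implies \eqref{eq:goal}, because $\log2+1.3>1.993$.

If $k\ge3$, then $\beta\ge\frac34$ and $C(t)=(1-t)^{-2}$ on $[\frac34,\beta]$. We have
\[
\int_{3/4}^\beta\frac{\ud t}{t(1-t)^2}=\log\frac k3+k-3,\qquad
\int_{3/4}^\beta\frac{\ud t}{(1-t)^2}=k-3 .
\]
Adding all five rows, we obtain
\[
J<6.3969+\log\frac k3+k-3-\Big(1+\frac1k\Big)(3.0071+k-3)<\log k+1.2912 .
\]
As $\log k\le30$, division by $0.9998$ increases this by less than $0.007$. So \eqref{eq:goal} holds again.

Suppose now that $\log k>30$, and choose $\alpha=1/\log k$. We use $C_1$ on $[\alpha,\frac14]$ and $C_2$ on $[\frac14,\beta]$. Note that $1/t-1/\beta\le(1-t)/t$, and that $(1-t)C_2(t)\le4$ for $t\le1-4\alpha$. Thus
\begin{align*}
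J&\le F\Big(\frac1{4\alpha}\Big)\log\frac1\alpha+4\log4+16\alpha\int_{1/2}^\beta\frac{\ud t}{t(1-t)}\\
&\le F\Big(\frac{\log k}4\Big)\log\log k+22 .
\end{align*}
It follows that $J/0.9998<1.03\log\log k+23<\log k$, which gives \eqref{eq:goal}.

Since $F(s)$ and $f(s)$ are $1+O(\ue^{-s})$, the same estimate shows that $J/f(1/(2\alpha))\le\log\log k+O(1)$ with an absolute constant. This proves the second assertion of Theorem \ref{thm:irr} for $\log k>30$. For smaller $k$ it is contained in the first.

Finally, let $k=2$ and $N\equiv0,2\pmod6$. Then $\Delta=(N-1,24)=1$. As $2+\log2+2.3<5$, Theorem \ref{thm:square} follows.

\appendix

\section{The linear sieve with a preliminary sifting}

We prove Lemma \ref{lm:linear}. Let $q$ be a prime in $[z,X^\delta]$, or, in this appendix only, let $q=1$. Put
\[
D_0=\exp\big((\log X)^{2/3}\big),\qquad D=\frac{X^{1/2}}{qD_0^2},\qquad
s=\frac{\log D}{\log z}=\frac{1-2t_q}{2\alpha}+o(1).
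\]
Let $\theta_1(m)$ and $\theta_2(m)$ be the indicators that $m$ has no prime factor in $[2,z_0)$ and in $[z_0,z)$, respectively. We shall choose sieve weights $|\lambda_i^\pm(d)|\le1$, supported on squarefree products of primes in these ranges, such that $\theta_i^\pm=1*\lambda_i^\pm$ satisfy $\theta_i^-\le\theta_i\le\theta_i^+$. Write $V_i^\pm=\sum_d\lambda_i^\pm(d)g(d)$.

We have $g(\ell)\le\min(\frac12,\frac k{\ell-1})$ and $\log D_0/\log z_0\to\infty$. The fundamental lemma \cite[Lemma 6.8]{FI} therefore provides $\lambda_1^\pm$ of level $D_0$ with
\[
V_1^\pm=\{1+o(1)\}V(z_0).
\]
By Lemma \ref{lm:dim}, the restriction of $g$ to the primes $\ell\ge z_0$ satisfies the linear sieve condition with a constant independent of $N$. For $s\ge1$, the Rosser--Iwaniec weights \cite{Iw} of level $D$ thus give
\[
V_2^+\le\{F(s)+o(1)\}\frac{V(z)}{V(z_0)},
\]
and for $s\ge2$ they give
\[
V_2^-\ge\{f(s)+o(1)\}\frac{V(z)}{V(z_0)}.
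\]

The two sieves are combined by the inequalities (cf.\ \cite{BF})
\[
\theta_1^+\theta_2^--(\theta_1^+-\theta_1^-)\theta_2^+\le\theta_1\theta_2\le\theta_1^+\theta_2^+ .
\]
Evaluate these at $m_p$ and sum over $p\in\sP_q$. The main terms are
\[
g(q)Y\{V_1^+V_2^--(V_1^+-V_1^-)V_2^+\}\qquad\text{and}\qquad g(q)YV_1^+V_2^+,
\]
which give the required lower bound for $q=1$ and the required upper bound for $s\ge1$. If $s<1$, we apply the upper bound with $D$ in place of $z$ and use $F(1)V(D)=\{F(s)+o(1)\}V(z)$.

In every case the remainder is at most
\[
R_q=3\sum_{d\mid P(z),\ d\le D_0D}|\sE(qd)|
\]
in absolute value. The moduli $qd$ are distinct and do not exceed $X^{1/2}/z_0$. By Lemma \ref{lm:BV}, $\sum_qR_q\ll X(\log X)^{-k-2}=o(YV(z))$. This completes the proof.

\end{document}
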